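\documentclass[aps,pre,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\MFPT}{\mathrm{MFPT}}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Exact theory of the transport bottleneck of incidence-based random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the edge walk of Mart\'inez-Mart\'inez and Sevilla, which mixes a vertex channel of weight $q$ with a triangle channel on a random complex with $n$ vertices and face density $p$. They observed numerically, for $n\le32$, that the second-largest eigenvalue modulus, the inverse participation ratio and the mean first-passage time peak at intermediate $p$. We prove this for every $n\ge4$ and every $0<q<1$. We then determine the large-$n$ limits of the three observables and of the first-passage-time distribution. The peaks survive in this limit and occur at finite mean triangle degree $c=(n-2)p$. They do not, however, mark a single regime. As $q\to0$, localization peaks at $c\sim q$, the relaxation time at $c\approx0.395$, and the mean first-passage time at $c\approx0.656$. The last two constants solve explicit equations and lie on opposite sides of the percolation threshold $c=1/2$.
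\end{abstract}

\maketitle

\section{Introduction}

Random walks on simplicial complexes describe transport in systems whose interactions involve more than two units \cite{Schaub,Febbe}. Mart\'inez-Mart\'inez and Sevilla \cite{MS} recently introduced a walk on the edges of a Linial--Meshulam complex \cite{LM} in which each step passes through a vertex or through a triangle. They solved the complete complex and sampled diluted ones. The samples show slow relaxation, a localized stationary state and long first-passage times at intermediate face densities, and they suggest the mean triangle degree as the control parameter. This leaves open whether the bottleneck occurs for all parameters, whether it survives in large systems, and where it lies.

Related questions have been studied for other walks. Sood, Redner and ben-Avraham found a non-monotonic transit rate near the percolation threshold of a random graph \cite{Sood}. Laws of large numbers for hitting times are known on well-connected random hypergraphs and digraphs \cite{Helali,Belle}. The closest analogue is PageRank, whose stationary state is determined by the local limit of the graph \cite{Garavaglia}. A PageRank walker forgets its position when it restarts, and the second eigenvalue is therefore at most the damping factor \cite{HK}. A step through a vertex keeps one endpoint of the current edge, so these results do not apply here. In fact, this memory pushes $n-1$ eigenvalues beyond the damping factor.

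The goal of this paper is to prove that the bottleneck exists and to determine its size and location. Local limits and the relation between first-passage times and Green functions are established tools. The main new steps are an exact comparison with the complex that lacks one face, and a reduction of the slow spectrum to a scalar equation. No simulations are used.

Section~\ref{sec:frame} fixes the notation. Section~\ref{sec:finite} establishes the bottleneck at every finite size. Section~\ref{sec:limit} gives the thermodynamic limit and separates the three peaks, and Sec.~\ref{sec:concl} discusses the results. The longer proofs are collected in the appendices.

\section{Mathematical framework}\label{sec:frame}

\subsection{The model and its observables}

The complex $X(n,p)$ has $n$ vertices and all $N=\binom n2$ edges, and contains each triangle independently with probability $p$. Brackets $\av{\cdot}$ denote the ensemble average. Let $d_e$ be the number of triangles containing the edge $e$, and call $e$ \emph{active} if $d_e>0$. Throughout, $0<q<1$ and $s=1-q$.

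Let $B$ be the unsigned $n\times N$ vertex--edge incidence matrix. Let $\one_\tau$ indicate the three edges of a triangle $\tau$, and put $W=\sum_{\tau\in X}\one_\tau\one_\tau^\top$. Let $D$ be diagonal with entries $\bar d_e=\max(1,d_e)$. Let $R$ be diagonal with entries $r_e=q$ on active edges and $r_e=1$ otherwise. The lower, upper and effective kernels are
\begin{equation}
L=\frac{B^\top B}{2(n-1)},\qquad U=\frac13D^{-1}W,\qquad P=RL+sU .
\end{equation}
Rows label the starting edge, so $P$ is the transpose of the operator $P_{\rm eff}$ of Ref.~\cite{MS}.

We write $J$ for the orthogonal projection onto constant vectors, in any dimension, and $\|\cdot\|$ for the Euclidean or operator norm. From $BB^\top=(n-2)I+nJ$ we get $L^2=\theta L+(1-\theta)J$, with $\theta=(n-2)/[2(n-1)]$. Thus $P^2\ge q^2J/2$ entrywise. By Doeblin's argument the stationary law $\pi$ is unique, and on every complex
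\begin{equation}\label{doeblin}
\pi_e\ge\frac{q^2}{2N},\qquad \sum_e|P^t(x,e)-\pi_e|\le2\left(1-\frac{q^2}2\right)^{\lfloor t/2\rfloor}.
\end{equation}

The observables are those of Ref.~\cite{MS}. The first is the largest modulus $\lambda_*$ of an eigenvalue of $P$ other than $1$. The others are
\[
\IPR=\sum_e\pi_e^2,\qquad \MFPT=\frac1{N(N-1)}\sum_{x\ne e}\mathbf E_xT_e ,
\]
where $T_e$ is the first-passage time to $e$ and $\mathbf E_x$ refers to the walk started at $x$.

\subsection{Excursions in the upper channel}

The matrix $S=D^{1/2}UD^{-1/2}$ is symmetric, with spectrum in $[0,1]$. The motion between two lower steps is described by
\begin{equation}\label{green}
G=\sum_{t\ge0}s^tU^t,\qquad g_e=G(e,e),\qquad h_e=\sum_xG(x,e).
\end{equation}
On inactive edges $g_e=h_e=1$, and on active edges $h_e>g_e$. Row $e$ of $G$ sums to $1/r_e$. Together with reversibility of $U$, this gives
\begin{equation}\label{hbound}
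h_e=\bar d_e\sum_x\frac{G(e,x)}{\bar d_x}\le\frac{\bar d_e}q,\qquad \sum_eh_e=\sum_e\frac1{r_e}.
\end{equation}
The inequality is the degree bound known for undirected PageRank \cite{Henning}.

\section{The complete case and the bottleneck at finite size}\label{sec:finite}

Put $m=n-2$, and let a subscript $\circ$ refer to $p=1$. Define the orthogonal projections $\Pi_2=B^\top(I-J)B/m$ and $\Pi_3=I-J-\Pi_2$. Then $L=J+\theta\Pi_2$. Since $W_\circ=(m-2)I+B^\top B$,
\[
U_\circ=J+\mu_2\Pi_2+\mu_3\Pi_3,\qquad \mu_2=\frac{2(m-1)}{3m},\qquad \mu_3=\frac{m-2}{3m}.
\]
The nontrivial eigenvalues of $P_\circ$ are $\lambda_2=q\theta+s\mu_2$ and $\lambda_3=s\mu_3$.

\begin{thm}\label{t:finite}
Let $n\ge4$ and $0<q<1$, and let $f(p)$ be any of $\av{\lambda_*}$, $\av{\IPR}$ and $\av{\MFPT}$. Then $f(0)\le f(1)$ and $f'(1)<0$. Hence $f$ attains its maximum only inside $(0,1)$.
\end{thm}

\begin{proof}
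At both endpoints $P$ is symmetric. There $\IPR=1/N$ and $\MFPT=\frac N{N-1}\sum_{\lambda\ne1}(1-\lambda)^{-1}$. For $m\ge2$ we have $\mu_2\ge\theta$ and $\mu_3\ge0$, so $f(0)\le f(1)$.

The function $f$ is a polynomial, and $-f'(1)$ equals $\binom n3$ times the change of the observable when one face is deleted from the complete complex. Appendix~\ref{app:finite} shows that this change is strictly positive for all three observables.
\end{proof}

The range of $n$ is optimal, because $f$ is affine when $n=3$.

\section{The thermodynamic limit}\label{sec:limit}

\subsection{Structural properties}

We now fix $q$ and let $n\to\infty$ with $c_n=(n-2)p\to c\in[0,\infty]$. Two edges are neighbors if they lie in a common triangle of the complex. For $c<\infty$, the neighborhood of any fixed radius of an edge $o$ converges in law to that of the root of the Poisson tree of triangles $\mathcal T_c$ \cite{LP,DK}. To build this tree, attach to $o$ a Poisson$(c)$ number of triangles, each with a new vertex, and repeat independently on every new edge.

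The tree is finite with probability $\xi$, the smallest positive root of
\begin{equation}\label{xi}
\xi=\ee^{-c(1-\xi^2)} .
\end{equation}
Thus $\xi=1$ up to the percolation threshold $c=1/2$; see Ref.~\cite{DK} and the references there.

Write $\E$ for the average over $\mathcal T_c$, and $g,h$ for the quantities \eqref{green} at its root. Fix an endpoint $v$ of $o$ and define
\begin{equation}
\phi=\ee^{-c},\qquad a=1-\phi,\qquad Z=\phi+\frac aq,\qquad
u_t=\E\Big[\sum_{f\ni v}U^t(o,f);\ d_o>0\Big].
\end{equation}
The sequence $u_t$ measures how well the upper walk remembers a vertex. At $c=\infty$ we set
\begin{equation}\label{infty}
\phi=0,\qquad u_t=(2/3)^t,\qquad g=g_\infty=\frac3{2+q},\qquad h=\frac1q .
\end{equation}
Appendix~\ref{app:limit} shows that $\E h=Z$ and proves the next two theorems.

\subsection{Spectral properties}

For $|z|>s$ define
\begin{equation}\label{F}
F(z)=\frac1{2z}\Big[\phi+q\sum_{t\ge0}\Big(\frac sz\Big)^tu_t\Big],\qquad
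\Lambda(c)=\inf\{z>s:F(z)<1\}.
\end{equation}
On $(s,\infty)$ the function $F$ decreases strictly, and $F(1)\le1/2$. For $0<c<\infty$, the tree with a single triangle gives $u_t\ge\frac23c\phi^3$, so $F$ diverges at $s$. In that case $\Lambda$ is the unique root of $F=1$ in $(s,1)$.

\begin{thm}\label{t:spec}
Let $c_n\to c\in[0,\infty]$.

(a) One has $\limsup\av{\lambda_*}\le\Lambda(c)$. If $0<c<\infty$, then $\lambda_*\to\Lambda(c)$ in probability and in mean. Moreover, any sufficiently small fixed disk centered at $\Lambda(c)$ then contains exactly $n-1$ eigenvalues, with probability tending to one.

(b) The stationary state satisfies $\av{(N\pi_o-h_o/Z)^2}\to0$, and
\begin{equation}
N\av{\IPR}\to\mathcal I(c)=\frac{\E h^2}{Z^2}.
\end{equation}
\end{thm}

\subsection{Dynamics}

First passage is governed by the ratio $V=h/g$. On the tree it has the form
\begin{equation}\label{V}
V=\sum_x\mathbf E^U_x\big[s^{T_o}\big],
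\end{equation}
where $\mathbf E^U$ refers to the upper walk. It is the effective number of edges from which an excursion reaches the target.

\begin{thm}\label{t:fpt}
Let $c_n\to c\in[0,\infty]$. Then
\begin{equation}
\frac{\av{\MFPT}}N\to\Theta(c)=Z\,\E\frac1V .
\end{equation}
For any two fixed distinct edges $x,o$ and any $t\ge0$,
\begin{equation}\label{surv}
\av{\Pr\nolimits_x(T_o>tN)}\to\E\,\ee^{-tV/Z}.
\end{equation}
\end{thm}

The law \eqref{surv} is exponential at $c=0$ and $c=\infty$. For all other $c$ it is a nontrivial mixture of exponentials, which explains the broadening seen in Ref.~\cite{MS}. Since $V\ge1$, with equality exactly when the root is inactive, its tail is asymptotic to $\phi\,\ee^{-t/Z}$. The longest searches are those for inactive targets.

\subsection{Persistence of the bottleneck}

The functions $\Lambda,\mathcal I,\Theta$ are continuous on $[0,\infty]$ (Appendix~\ref{app:limit}). With $z_1=q/2+2s/3>1/2$, their endpoint values are
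\[
\Lambda(0)=\max(s,\tfrac12),\quad \Lambda(\infty)=\max(s,z_1),\quad
\mathcal I(0)=\mathcal I(\infty)=1,\quad \Theta(0)=1,\quad\Theta(\infty)=g_\infty .
\]

\begin{thm}\label{t:persist}
For every $0<q<1$, each of $\Lambda,\mathcal I,\Theta$ attains its maximum only in $(0,\infty)$. If $p_n^*$ maximizes the corresponding ensemble average, then every limit point of $(n-2)p_n^*$ in $[0,\infty]$ maximizes the limit function. In particular, $p_n^*$ is of order exactly $1/n$.
\end{thm}

\begin{proof}
For $0<c<\infty$ the variable $h$ is nonconstant with mean $Z$, so $\mathcal I(c)>1$.

If $z_1\le s$, both endpoint values of $\Lambda$ equal $s$, while $\Lambda(c)>s$ in between. Suppose $z_1>s$. A neighbor $f$ of the root has degree $1+\mathrm{Poisson}(c)$, so $1/d_f$ has mean $a/c$. An upper step keeps a given endpoint with probability $2/3$. Hence $u_t\ge a(2/3)^t$. Adding the paths that lose $v$ and regain it gives $u_2=4a/9+2a^2/(9c)$. Therefore
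\[
F(z_1)\ge1-\ee^{-c}+\frac{qs^2a^2}{9z_1^3c}.
\]
This exceeds $1$ for large finite $c$, and then $\Lambda(c)>z_1$.

For an active root, $g\ge g_\infty+s^2\varrho$ with $\varrho=\sum_{f\ne o}U(o,f)U(f,o)$. Here $0\le\varrho\le2/9$ and $\E\varrho=2a^2/(9c)$. Since $g_\infty\le3/2$, we have $\sqrt g\ge\sqrt{g_\infty}+s^2\varrho/3$ on this event. By Cauchy--Schwarz,
\[
\sqrt{\Theta(c)}=\sqrt{\E h\;\E(g/h)}\ \ge\ \E\sqrt g\ \ge\ (1-\ee^{-c})\sqrt{g_\infty}+\frac{2s^2a^2}{27c}.
\]
This exceeds $\sqrt{g_\infty}$ for large finite $c$.

Finally, let $f_n$ be a normalized ensemble average as a function of $c_n$, with limit function $f$. If its maximizers $c_n^*$ tend to $c$ along a subsequence, Theorems~\ref{t:spec} and \ref{t:fpt} give $f(c)\ge\limsup f_n(c_n^*)\ge f(c')$ for every $c'\in(0,\infty)$.
\end{proof}

\subsection{The singular limit $q\to0$}

When the lower channel is weak, the limit functions become explicit. Let $\psi(y)=\ee^y(1-2y)/(1-y)$ and
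\begin{equation}\label{profiles}
\Omega(c)=\frac{2}{3(2\ee^c-1)}\int_0^{c\xi^2}\psi(y)\,dy,\qquad
\Phi(c)=(1-\ee^{-c})\Big(\xi-\frac23c\xi^3\Big).
\end{equation}

\begin{thm}\label{t:small}
Let $q\to0$.

(a) If $c/q\to x\in[0,\infty]$, then $q\,\mathcal I(c)\to x/(1+x)^2$. Hence the maximizers of $\mathcal I$ satisfy $c\sim q$, and $\max\mathcal I\sim1/(4q)$.

(b) Uniformly in $c$, $(1-\Lambda(c))/q\to1-\Omega(c)$. The maximizers of $\Lambda$ converge to the unique root $c_\lambda\in(0,1/2)$ of
\begin{equation}\label{clambda}
\Big(1-\frac{\ee^{-c}}2\Big)\psi(c)=\int_0^c\psi(y)\,dy .
\end{equation}

(c) Uniformly in $c$, $q\,\Theta(c)\to\Phi(c)$. The maximizers of $\Theta$ converge to the unique root $c_T\in(1/2,\ln2)$ of
\begin{equation}\label{cT}
\ee^c+\frac{(2c-1)\xi^2}{3-\xi^2}=2 .
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:small}. Equations \eqref{profiles}--\eqref{cT} give
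\[
c_\lambda\approx0.395,\qquad\Omega(c_\lambda)\approx0.116,\qquad c_T\approx0.656,\qquad\Phi(c_T)\approx0.272 .
\]
By Theorem~\ref{t:persist}, for each sufficiently small $q$ and all large $n$, the peak positions of the three ensemble averages satisfy
\begin{equation}
c^*_{\IPR}<c^*_{\lambda_*}<\tfrac12<c^*_{\MFPT}.
\end{equation}

\section{Conclusions and discussion}\label{sec:concl}

The bottleneck observed in Ref.~\cite{MS} occurs for every $n\ge4$ and $0<q<1$, and it persists as $n\to\infty$. It belongs to the sparse regime. At any fixed $p>0$, including the value $p=1/2$ that maximizes the variance of the triangle degree, the normalized IPR and MFPT have the same limits as on the complete complex.

For small $q$ the three observables respond to different structures. Localization is strongest when rare triangles hold half of the stationary weight. Relaxation is slowest in the subcritical phase, where small clusters both trap the walker and preserve its memory of a vertex. First passage is slowest after a giant cluster has formed, because $\Phi$ is the product of the active fraction and the number of clusters per edge.

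We have not shown that the maximizers are unique at fixed $q$, and Theorem~\ref{t:small} takes $n\to\infty$ before $q\to0$. Joint limits and higher-dimensional complexes remain to be studied.

\appendix

\section{Deleting one face}\label{app:finite}

\begin{prop}
For $n\ge4$ and $0<q<1$, deleting one triangle from the complete complex strictly increases $\lambda_*$, $\IPR$ and $\MFPT$.
\end{prop}

\begin{proof}
Delete $\tau=\{1,2,3\}$. All edges remain active. Let $\Gamma$ be the $N\times3$ matrix whose columns indicate the edges of $\tau$, and put $\epsilon=s/(m-1)$. The new kernel is
\[
P'=P_\circ+\Gamma Y,\qquad Y=\epsilon\,(\Gamma^\top U_\circ-J\Gamma^\top).
\]

\emph{Eigenvalue.} Let $\mathcal A$ be the space of edge functions that are odd under the exchange of vertices $1,2$ and invariant under permutations of $4,\dots,n$. It has coordinates $(f(13),f(14))$ and is invariant under $U_\circ$, $P_\circ$ and $P'$. On $\mathcal A$, both rows of $B^\top B$ equal $(1,m-1)$. Hence $U_\circ$ and $P_\circ$ act by positive $2\times2$ matrices, and the latter has row sums $\lambda_2$.

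The term $\Gamma Y$ adds $s/(3m)$ to both entries of the first row. The Perron root therefore increases strictly. Its eigenvector is nonconstant, so this root is not $1$, and $\lambda_*(P')>\lambda_2=\lambda_*(P_\circ)$.

\emph{Stationary state.} We use the perturbation method of Schweitzer \cite{Schweitzer}. Let $Q=z_2\Pi_2+z_3\Pi_3$, where $z_i=(1-\lambda_i)^{-1}\in[1,3]$. Directly from the definition, $(\Pi_2\one_\tau)(e)=\frac2m(|e\cap\tau|-6/n)$. Thus on the edges of $\tau$ the vector $\Pi_i\one_\tau$ takes the value $\gamma_i$, where
\[
\gamma_2=\frac{4(n-3)}{n(n-2)},\qquad \gamma_3=\frac{(n-3)(n-4)}{(n-1)(n-2)} .
\]
On edges with $|e\cap\tau|=1$ the values are $2(n-6)/(nm)$ and $-2\gamma_3/(n-3)$, respectively. For $n\ge4$ they are at least $-\gamma_2$ and $-\gamma_3$.

Also $\Gamma^\top\Pi_i\Gamma=\gamma_iJ+b_i(I-J)$, with $b_2=1/m$ and $b_3=1-1/m$. Substitution shows that $(1-\mu_i)\gamma_i=2\mu_ib_i$ for $i=2,3$. It follows that, for $k=1,2$,
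\begin{equation}\label{sigma}
YQ^k\Gamma=\sigma_k(I-3J),\qquad \sigma_k=\frac{s\,[2z_2^k+(m-2)z_3^k]}{3m^2}>0,\qquad \sigma_1\le\frac1m .
\end{equation}
Define
\[
H=Q(I-\Gamma YQ)^{-1}=Q+Q\Gamma\Big[\frac J{1+2\sigma_1}+\frac{I-J}{1-\sigma_1}\Big]YQ .
\]
Since $(I-P_\circ)Q=I-J$, we obtain
\begin{equation}\label{poisson}
(I-P')H=I-\frac1N\one(\one+w)^\top,\qquad
w=-\frac\epsilon{1+2\sigma_1}\sum_{i=2,3}(1-\mu_i)z_i\Pi_i\one_\tau .
\end{equation}
Multiplying on the left by the stationary law $\pi'$ gives $N\pi'_e=1+w_e$. On the edges of $\tau$ we have $w_e=-2\sigma_1/(1+2\sigma_1)\ne0$, so $\IPR>1/N$. The bounds on $\Pi_i\one_\tau$ also give
\begin{equation}\label{wbound}
w_e\le2\sigma_1\qquad\text{whenever }e\cap\tau\ne\emptyset .
\end{equation}

\emph{First passage.} By \eqref{poisson}, $(H_{ee}-H_{xe})/\pi_e'$ solves the first-step equations for $\mathbf E_xT_e$. The columns of $H$ sum to zero, so
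\[
\frac{N-1}N\,\MFPT=\sum_e\frac{H_{ee}}{1+w_e}.
\]
On the complete complex this quantity is $Nz_0$, where $z_0$ is the common diagonal entry of $Q$. Write $H_{ee}=z_0+y_ew_e+\delta_e$, with
\[
y=\tfrac13Q\one_\tau,\qquad
\delta_e=\frac{\epsilon}{1-\sigma_1}\big[Q\Gamma(I-J)\Gamma^\top U_\circ Q\big]_{ee}.
\]
Since $Q$ is positive semidefinite, $y_e\le z_0$. Taking traces and using \eqref{sigma},
\[
\sum_ey_ew_e=-\frac{2\sigma_2}{1+2\sigma_1},\qquad\sum_e\delta_e=\frac{2\sigma_2}{1-\sigma_1}.
\]

The matrix $\Gamma(I-J)\Gamma^\top$ is the average of $\varphi\varphi^\top$ over $\varphi=\one_{\{13\}}-\one_{\{23\}}$ and its two cyclic images. This $\varphi$ lies in $\mathcal A$ with coordinates $(1,0)$, and $Q=\sum_tP_\circ^t$ on $\mathcal A$. So $Q\varphi$ and $QU_\circ\varphi$ both have nonnegative coordinates. Their pointwise product is nonnegative and vanishes on edges disjoint from $\tau$. By symmetry the same holds for $\delta_e$.

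Using $w_e/(1+w_e)\le w_e$, $\sum_ew_e=0$ and \eqref{wbound}, we conclude that
\[
\sum_e\frac{H_{ee}}{1+w_e}\ge\sum_e\big[z_0-(z_0-y_e)w_e\big]+\frac{\sum_e\delta_e}{1+2\sigma_1}
=Nz_0+\frac{2\sigma_1\sigma_2}{(1-\sigma_1)(1+2\sigma_1)}>Nz_0 .\qedhere
\]
\end{proof}

\section{Proofs of the limit laws}\label{app:limit}

\subsection{Local quantities}

Let $u_t^{(n)},\phi_n,a_n$ be the analogues of $u_t,\phi,a$ in $X(n,p)$.

\begin{prop}\label{p:local}
If $c_n\to c\in[0,\infty]$, then $u_t^{(n)}\to u_t$, the pair $(g_o,h_o)$ converges in law to $(g,h)$, and $h_o^2$ is uniformly integrable. Moreover, for an absolute constant $C$ and all $c_n\ge1$,
\begin{equation}\label{hvar}
\av{(qh_o-d_o/c_n)^2;\ d_o>0}\le C/c_n .
\end{equation}
\end{prop}

\begin{proof}
For $c<\infty$ the convergence statements follow from the local limit. Indeed, by \eqref{hbound} the terms of order at least $t$ in $g_o$ or $h_o$ sum to at most $\bar d_os^t/q$.

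On active edges, $qG$ is a stochastic kernel with invariant measure $d$. Put $\varphi=1/d-1/c_n$ there, so that $qh_e-d_e/c_n=d_e(qG\varphi)_e$. Cauchy--Schwarz, Jensen's inequality and the symmetry among edges bound the left side of \eqref{hvar} by
\[
\av{d_o^3}^{1/2}\av{d_o\varphi_o^4;\ d_o>0}^{1/2}.
\]
For $c_n\ge1$ the binomial law has $\av{d_o^3}=O(c_n^3)$, $\av{(d_o-c_n)^8}=O(c_n^4)$ and $\av{d_o^{-6};d_o>0}=O(c_n^{-6})$. The second average in the display is therefore $O(c_n^{-5})$. This proves \eqref{hvar}, and hence $h_o\to1/q$ in $L^2$ when $c=\infty$.

Let $\iota_e=1/d_e$ on active edges and $\iota_e=0$ elsewhere. Then $\one^\top U^j\iota=\sqrt\iota^{\,\top}S^j\sqrt\iota\le\sum_e\iota_e$, so
\begin{equation}\label{iota}
\av{(U^j\iota)_o}\le\av{\iota_o}\le\min(1,2/c_n).
\end{equation}
From an edge $f\not\ni v$, an upper step regains $v$ with probability at most $\iota_f$. Thus $0\le u_t^{(n)}-a_n(2/3)^t\le2t/c_n$. In the same way, $U^t(o,o)-3^{-t}$ is nonnegative on the event $d_o>0$, and its average over that event is at most $2t/c_n$. This gives the remaining limits in \eqref{infty}.
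\end{proof}

By \eqref{hbound}, $\av{h_o}=\phi_n+a_n/q$. Hence $\E h=Z$.

\subsection{Reduction to the vertices}

For $|z|>s$ define the $n\times n$ matrices
\[
M_t=\frac{BU^tRB^\top}{2(n-1)},\qquad M(z)=\sum_{t\ge0}\frac{s^t}{z^{t+1}}M_t .
\]
Sylvester's determinant identity gives
\begin{equation}\label{det}
\det(z-P)=\det(z-sU)\,\det(I-M(z)),
\end{equation}
and the first factor does not vanish. Each $M_t$ is substochastic. The matrix $M(1)$ is stochastic, because $Gr=\one$. With $\chi=\max\bar d_e/\min\bar d_e\le n$, we have $\|M_t\|\le\|U^t\|\le\sqrt\chi$.

By permutation symmetry, $\av{M_t}$ is a combination of $I$ and $J$, of norm at most $1$. Its diagonal entries are $\frac12(\phi_n\delta_{t0}+qu_t^{(n)})$, and its row sums are $\phi_n\delta_{t0}+qa_n$. Fix $\rho\in(s,1)$. By dominated convergence, uniformly for $|z|\ge\rho$,
\begin{equation}\label{mean}
\|\av{M(z)}-F(z)(I-J)-F_0(z)J\|\to0,\qquad F_0(z)=\frac\phi z+\frac{qa}{z-s}.
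\end{equation}

Call an event \emph{overwhelming} if its complement has probability $O(n^{-k})$ for every $k$.

\begin{prop}\label{p:conc}
There is a deterministic sequence $\varepsilon_n\to0$ such that, uniformly in $p$, the event
\[
\sup_{|z|\ge\rho}\|M(z)-\av{M(z)}\|\le\varepsilon_n/\chi
\]
is overwhelming.
\end{prop}

\begin{proof}
\emph{The case $c_n\le\ln^2n$.} We use the matrix Efron--Stein inequality \cite[Theorem 4.2]{PMT}. Let $A$ be a bounded, centered Hermitian matrix function of independent variables. Let $A^{(j)}$ result from resampling variable $j$, and let $\Sigma$ be the average of $\frac12\sum_j(A-A^{(j)})^2$ over the resampled variables. The inequality states that
\[
\av{\tr A^{2k}}\le(4k-2)^k\av{\tr\Sigma^k},\qquad k=1,2,\dots
\]
We take $A=\left(\begin{smallmatrix}0&K\\K^\top&0\end{smallmatrix}\right)$ with $K=M_t-\av{M_t}$ and $t\le\sqrt{\ln n}$.

Put $\ell=8\ln^2n$. By the binomial tail bound, the event $\max_ed_e\le\ell$ is overwhelming. On this event, a ball of radius $2t$ contains at most $b=(2\ell+1)^{2t}=n^{o(1)}$ edges.

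Adding or deleting a triangle $\tau$ does not change distances to the set of its three edges. It changes only those rows of $U^tR$ that lie within distance $t$ of this set. There are at most $3b$ such rows, and each changes by at most $2$ in $\ell^1$ norm. The change of $M_t$ thus has norm at most $6b/(n-1)$. Its nonzero rows and columns lie in the set $\mathcal S_\tau$ of endpoints of edges within distance $2t$ of $\tau$.

A given vertex lies in $\mathcal S_\tau$ only if $\tau$ contains one of at most $(n-1)b$ edges. Resampling changes $\tau$ with probability at most $p+\one_{\{\tau\in X\}}$. These probabilities sum to at most $2\ell$ over the triples containing a given edge. Bound each squared increment of $A$ by $36b^2/(n-1)^2$ times the coordinate projection onto the two copies of $\mathcal S_\tau$. Summing gives
\[
\|\Sigma\|\le\frac{36\,b^3\ell}{n-1}=n^{-1+o(1)} .
\]
On every complex $\|\Sigma\|\le n^4$. Hence $\av{\|K\|^{2k}}\le n^{1-k+o(1)}$ for each fixed $k$. By Markov's inequality, the event that $\|K\|\le n^{-1/3}$ for all $t\le\sqrt{\ln n}$ is overwhelming.

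The remaining terms of the series contribute $O(\sqrt\ell\,(s/\rho)^{\sqrt{\ln n}})$. Both errors are $o(1/\ell)$, and $\chi\le\ell$.

\emph{The case $c_n>\ln^2n$.} The matrix Bernstein inequality \cite[Theorem 1.4]{Tropp} concerns independent centered Hermitian $N\times N$ matrices $A_j$ with $\|A_j\|\le\beta$ and $\|\sum_j\av{A_j^2}\|\le\sigma^2$. It bounds $\Pr(\|\sum_jA_j\|\ge x)$ by $2N\exp[-x^2/(2\sigma^2+2\beta x/3)]$.

For $W-\av W$ we may take $\beta=3$ and $\sigma^2=9c_n$, and $\av W=3c_nU_\circ$. With $\delta=(\ln n)^{-1/4}$, the event $\|W-3c_nU_\circ\|\le\delta c_n$ is therefore overwhelming. Since $d_e=W_{ee}$, on this event and for large $n$ we have $R=qI$, $\chi\le2$ and $\|U-U_\circ\|=O(\delta)$. Telescoping gives $\|U^t-U_\circ^t\|=O(t\delta)$. So $M(z)$ is uniformly within $O(\delta)$ of its value on the complete complex. The same holds for $\av{M(z)}$, since $\|M_t\|\le\sqrt n$ always.
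\end{proof}

\subsection{Proof of Theorem~\ref{t:spec}}

(a) The matrix $I-F(I-J)-F_0J$ is normal. It has the eigenvalue $1-F(z)$ with multiplicity $n-1$, and the further eigenvalue
\[
1-F_0(z)=\frac{(z-1)(z-s\phi)}{z(z-s)} .
\]
Consider a fixed closed disk or annulus in $|z|>s$ on whose boundary neither function vanishes. On that boundary the inverse matrix is bounded independently of $n$. By \eqref{mean} and Proposition~\ref{p:conc}, with probability tending to one the linear interpolation to $I-M(z)$ stays invertible there. By the argument principle and \eqref{det}, the number of eigenvalues of $P$ in the region then equals the number of zeros of $(1-F)^{n-1}(1-F_0)$.

For $|z|>\Lambda$ we have $|F(z)|\le F(|z|)<1$. For small $\varepsilon$, the annulus $\Lambda+\varepsilon\le|z|\le2$ therefore contains only the eigenvalue $1$. If $0<c<\infty$, then $\Lambda\in(s,1)$ is a simple zero of $1-F$, since $F'(\Lambda)<0$. A small disk around it contains $n-1$ eigenvalues. Since $\lambda_*\le1$, the statements about averages follow.

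(b) Treat $\pi$ and $h$ as row vectors. Stationarity reads $\pi=\pi RLG$. Thus $\nu=\pi RB^\top$ satisfies $\nu=\nu M(1)$, and $\pi\propto\nu BG$. Rescale $\nu$ to $\one^\top+\eta$, where $\eta$ has zero sum.

We have $\av{M(1)}=\alpha_n(I-J)+J$ with $\alpha_n\to F(1)\le1/2$, so
\[
(1-\alpha_n)\eta=(\one^\top+\eta)\big(M(1)-\av{M(1)}\big).
\]
On the event of Proposition~\ref{p:conc}, this gives $\|\eta\|=O(\varepsilon_n\sqrt n/\chi)$. Since $\|BG\|\le\sqrt{2n\chi}/q$,
\[
\pi\propto h+\tfrac12\eta BG,\qquad\|\eta BG\|=O(\varepsilon_n\sqrt N).
\]
By \eqref{hbound}, the entries of $h+\frac12\eta BG$ have average $N^{-1}\sum_er_e^{-1}+O(\varepsilon_n)$. The first term lies in $[1,1/q]$. It tends to $Z$ in probability, because disjoint edges have independent degrees.

Symmetry among edges and uniform integrability of $h_o^2$ now give $\av{(N\pi_o-h_o/Z)^2}\to0$. The exceptional event is negligible, since all quantities are polynomially bounded. Finally, $N\av{\IPR}=\av{(N\pi_o)^2}\to\E h^2/Z^2$. \qed

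\subsection{Proof of Theorem~\ref{t:fpt}}

We use the generating-function argument behind the first visit time lemma of Cooper and Frieze; see Ref.~\cite{MQS}. Put $Q_z(x,e)=\sum_tz^t[P^t(x,e)-\pi_e]$. The renewal identity gives, for $0<z<1$,
\begin{equation}\label{renewal}
\mathbf E_xz^{T_o}=\frac{\pi_o/(1-z)+Q_z(x,o)}{\pi_o/(1-z)+Q_z(o,o)},\qquad
\mathbf E_xT_o=\frac{Q_1(o,o)-Q_1(x,o)}{\pi_o}.
\end{equation}
By \eqref{doeblin}, $\sum_e|Q_z(x,e)|$ is bounded by a constant depending only on $q$. For $n\ge6$, the permutations fixing $x$ map $o$ to at least $n$ different edges. Hence $\av{|Q_z(x,o)|}=O(1/n)$, uniformly in $z\in(0,1]$.

The matrix
\[
P^t-(sU)^t=\sum_{j<t}(sU)^jRLP^{t-1-j}
\]
is nonnegative. Its trace is at most $tN/(n-1)$, because the entries of $L$ are at most $1/(n-1)$ and the other factors are substochastic. Its $(o,o)$ entry therefore tends to zero in mean, as does $\pi_o$. Using \eqref{doeblin} for the tail of the series, we get $Q_z(o,o)-g_o\to0$ in mean whenever $z=z_n\le1$ tends to $1$.

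Insert these estimates and Theorem~\ref{t:spec}(b) into \eqref{renewal}. For each $\vartheta>0$, in probability,
\[
\frac{\mathbf E_xT_o}N-\frac{Zg_o}{h_o}\to0,\qquad
\mathbf E_x\ee^{-\vartheta T_o/N}-\frac1{1+\vartheta Zg_o/h_o}\to0 .
\]
All terms are bounded, by \eqref{doeblin} and $g_o\le h_o$, so we may average. The first limit gives $\Theta$, since the pairs $(x,o)$ form only two symmetry classes. The second gives \eqref{surv}, by the continuity theorem for Laplace transforms. \qed

\subsection{Continuity}

The finite-$n$ versions of $u_t,\mathcal I,\Theta$ converge along every sequence $c_n\to c\in[0,\infty]$. A diagonal argument shows that these limits are continuous on $[0,\infty]$. Thus $F(z)$ is continuous in $c$ for each $z>s$. Since it is strictly decreasing in $z$, the function $\Lambda$ is continuous as well.

\section{Proof of Theorem~\ref{t:small}}\label{app:small}

\subsection{Localization}

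Let $A=\E[(qh)^2;d_o>0]$, so that
\[
q\,\mathcal I=\frac{q(q^2\phi+A)}{(q\phi+a)^2}.
\]
We have $\E[qh;d_o>0]=a$, and $qh\le d_o$ on an active root. Hence $a\le A\le c+c^2$. If $c/q\to x<\infty$, these bounds give the limit $x/(1+x)^2$.

Passing to the limit in \eqref{hvar} bounds $A$ by an absolute constant for $c\ge1$. So $A\le C'a$ for all $c$ and $q$. If $c/q\to\infty$, then $a/q\to\infty$ and $q\,\mathcal I\to0$. Since $x/(1+x)^2$ has its unique maximum $1/4$ at $x=1$, part (a) follows.

\subsection{Relaxation}

\emph{The limit of $u_t$.} Let $\mathsf p_t=\one_{\{d_o>0\}}\sum_{f\ni v}U^t(o,f)$. Suppose the tree has $k$ triangles, with $1\le k<\infty$, and that $k_v$ of them contain $v$. The upper walk converges to the law proportional to $d$, so $\mathsf p_t\to2k_v/(3k)$.

We claim that $\mathsf p_t\to0$ on almost every infinite tree. There the invariant measure $d$ has infinite mass, so $U^t(o,f)\to0$ for each $f$. It suffices to show that the walk almost surely visits only finitely many edges containing $v$. These edges form a Poisson$(c)$ Galton--Watson tree, which is finite for $c\le1$.

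Let $c>1$. A supercritical Galton--Watson tree is almost surely transient on survival \cite{Lyons}. By Rayleigh monotonicity, so is the upper walk on $\mathcal T_c$. When the walk first visits an edge $f\ni v$, the descendants of $f$ form a fresh copy of $\mathcal T_c$. With probability at least $c\phi/6$, the walk then steps to a child $f'\not\ni v$. The descendants of $f'$ avoid $v$ and form another fresh copy. By transience, the walk has a fixed positive probability of staying in that copy forever. The number of visited edges containing $v$ thus has a geometric tail, which proves the claim.

Hence $u_t\to u_\infty=\frac23\E[k_v/k;1\le k<\infty]$. The function $\Psi(x,w)=\E[x^kw^{k_v};k<\infty]$ satisfies
\[
\Psi(x,w)=\exp\{c[xw\Psi(x,w)\Psi(x,1)-1]\}.
\]
Put $y=cx\Psi(x,1)^2$, which increases from $0$ to $c\xi^2$ as $x$ goes from $0$ to $1$. Then
\[
\Psi(x,1)=\ee^{y-c},\qquad\partial_w\Psi(x,1)=\frac{y\,\ee^{y-c}}{1-y},\qquad\frac{dx}x=\frac{1-2y}y\,dy .
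\]
Therefore
\[
u_\infty=\frac23\int_0^1\partial_w\Psi(x,1)\frac{dx}x=\frac23\ee^{-c}\int_0^{c\xi^2}\psi(y)\,dy=(2-\phi)\,\Omega(c).
\]

\emph{Uniformity in $c$.} Let $\tilde u_t=\E[d_o\mathsf p_t]/(1+c)$. In $X(n,p)$, let $\mathbf v$ indicate the active edges containing $v$, and put $\alpha=D^{1/2}\mathbf v$ and $\beta=D^{-1/2}\mathbf v$. Then $u_t$ is the limit of $\av{\beta^\top S^t\alpha}/(n-1)$, and $(1+c)\tilde u_t$ is the limit of $\av{\alpha^\top S^t\alpha}/(n-1)$. For $t\le t'$, the matrix $S^t-S^{t'}$ has spectrum in $[0,1]$. Cauchy--Schwarz and \eqref{iota} give
\begin{equation}\label{cs}
(u_t-u_{t'})^2\le3(\tilde u_t-\tilde u_{t'}).
\end{equation}

Each $\tilde u_t$ extends continuously to $[0,\infty]$, with value $(2/3)^t$ at infinity. The sequence decreases to an average over finite trees only. That limit is continuous for finite $c$ by Scheff\'e's lemma: the probability of each finite tree is continuous, so is their sum $\xi$, and $d_o$ is locally uniformly integrable. The limit is at most $\sqrt\xi$, so it vanishes at infinity. By Dini's theorem and \eqref{cs}, $u_t\to u_\infty$ uniformly in $c$.

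For $0<c<\infty$, the equation $F(\Lambda)=1$ reads
\[
\frac{\Lambda-s}q=\frac{(1-s/\Lambda)\sum_t(s/\Lambda)^tu_t}{2-\phi/\Lambda}.
\]
Both $\Lambda$ and $s/\Lambda$ lie in $(s,1)$. As $q\to0$, the right side therefore tends uniformly to $u_\infty/(2-\phi)=\Omega$. At $c=0$ and $c=\infty$ we have $\Omega=0$, and $\Lambda=s$ for small $q$.

\emph{The maximum.} For $c>1/2$, put $\zeta=\xi^2$. By \eqref{xi},
\begin{equation}\label{zeta}
2c=\frac{-\ln\zeta}{1-\zeta}=\sum_{j\ge0}\frac{(1-\zeta)^j}{j+1}.
\end{equation}
Thus $\zeta$ decreases with $c$. Since $-\zeta\ln\zeta/(1-\zeta)$ increases with $\zeta$, the upper limit $c\zeta$ decreases from $1/2$. So $\Omega$ decreases for $c>1/2$.

On $(0,1/2)$, the derivative $\Omega'$ has the sign of $(2\ee^c-1)\psi(c)-2\ee^c\int_0^c\psi$. This expression equals $1$ at $c=0$ and is negative at $c=1/2$. It decreases strictly, because $\psi>0$ and $\psi'<0$ there. Hence $\Omega$ has a unique maximizer, given by \eqref{clambda}. Uniform convergence now gives part (b).

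\subsection{First passage}

By \eqref{V}, $V$ increases as $q$ decreases. On a recurrent tree, in particular a finite one, its limit is the number $|\mathcal T_c|$ of edges.

On a transient tree $g$ stays bounded, while \eqref{hbound} gives $h\to d_o\,\mathbf E_o^U\sum_t1/d_{e_t}$, where $e_t$ is the position of the walk. The expected number of edges in generation $j$ with degree above $j$ is $(2c)^j\Pr[\mathrm{Poisson}(c)\ge j]$, which is summable. So on almost every tree, $d_{e_t}=O(t+1)$ along every path, and the sum diverges. In all cases $V\uparrow|\mathcal T_c|$.

The function $y(x)=\E[x^{|\mathcal T_c|};|\mathcal T_c|<\infty]$ solves $y=x\ee^{c(y^2-1)}$. Therefore
\[
\kappa(c):=\E\frac1{|\mathcal T_c|}=\int_0^1y\,\frac{dx}x=\int_0^\xi(1-2cy^2)\,dy=\xi-\frac23c\xi^3 .
\]
This is the limiting number of clusters per edge \cite{DK}. Both $\E V^{-1}=\Theta/Z$ and $\kappa$ are continuous on $[0,\infty]$, so Dini's theorem makes the convergence uniform. Hence $q\Theta=(q\phi+a)\E V^{-1}\to a\kappa=\Phi$ uniformly.

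Differentiating \eqref{xi} gives $\kappa'=-\xi+\xi^3/3$. With $\zeta=\xi^2$, it follows that $\Phi'$ has the sign of
\[
2-\ee^c-\frac{(2c-1)\zeta}{3-\zeta}.
\]
This is positive for $c\le1/2$ and negative for $c\ge\ln2$. In between, \eqref{zeta} gives $|\zeta'|\le4$, so the derivative of the displayed expression is at most $-\ee^{1/2}+3(2\ln2-1)<0$. Thus $\Phi$ has a unique maximizer, given by \eqref{cT}. Uniform convergence gives part (c). \qed

\end{document}
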